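\documentclass[a4paper,10pt,leqno]{amsart}
\usepackage{amssymb}
\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{fact}[theorem]{Fact}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem*{thmA}{Theorem A}
\newtheorem*{thmB}{Theorem B}
\newtheorem*{thmC}{Theorem C}
\newtheorem*{corD}{Corollary D}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{example}[theorem]{Example}
\numberwithin{equation}{section}
\newcommand{\R}{\boldsymbol{R}}
\newcommand{\LL}{\boldsymbol{L}}
\newcommand{\ee}{\boldsymbol{e}}
\newcommand{\op}[1]{\operatorname{#1}}
\newcommand{\ip}[2]{\langle #1,#2\rangle}
\renewcommand{\phi}{\varphi}
\renewcommand{\epsilon}{\varepsilon}

\title[Entire zero mean curvature graphs in arbitrary dimension]{Entire zero mean curvature graphs of mixed type and Bernstein-type theorems in Lorentz-Minkowski space of arbitrary dimension}
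\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Using an axially symmetric form of the fluid mechanical duality, we show that {\it for every $n\ge 3$, Lorentz-Minkowski space $\LL^{n+1}$ contains a real analytic entire zero mean curvature graph of mixed type which is not a cylinder}. We also prove two Bernstein-type theorems in all dimensions. First, {\it a non-planar entire zero mean curvature graph with a space-like point has a non-degenerate light-like point}. This answers a question of Akamine, Honda, Umehara and Yamada. Second, {\it a connected properly embedded zero mean curvature hypersurface, of any causal type, which meets every solid future light cone in a compact set is a hyperplane}.
\end{abstract}

\maketitle

\section{Introduction}\label{sec:1}

Let $f$ be a $C^3$-function on a domain in $\R^n$ ($n\ge2$), and set
$$
B:=1-|\nabla f|^2 .
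$$
Regard $\nabla f$ as the velocity field of a steady irrotational flow of density $|B|^{-1/2}$. Where $B\neq0$, the equation of continuity $\op{div}(\nabla f/\sqrt{|B|})=0$ is equivalent to
\begin{equation}\label{eq:zmc}
2B\,\Delta f-\nabla B\cdot\nabla f=0 .
\end{equation}
It says that the graph $t=f(z)$ has zero mean curvature ({\bf ZMC}) in the Lorentz-Minkowski space $\LL^{n+1}=(\R^n\times\R,\,|dz|^2-dt^2)$. Equation \eqref{eq:zmc} is elliptic where $B>0$ and hyperbolic where $B<0$, and it also makes sense where $B=0$.

Suppose that the flow is axially symmetric. We write
$$
z=(y,x)\in\R^{n-1}\times\R,\qquad r:=|y|,\qquad m:=n-2,\qquad f(z)=u(r,x).
$$
Where $B>0$ and $r>0$, equation \eqref{eq:zmc} is the condition for the local existence of a {\it stream function} $\psi$ with
\begin{equation}\label{eq:stream}
d\psi=\frac{r^m}{\sqrt B}\,(u_r\,dx-u_x\,dr).
\end{equation}
The graph of $\psi$ is then a minimal surface for the Riemannian metric
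\begin{equation}\label{eq:G}
r^m(dr^2+dx^2)+r^{-m}d\psi^2 .
\end{equation}
For $m=0$ this is Calabi's correspondence \cite{C} between maximal and minimal graphs, called the {\it fluid mechanical duality} in \cite{AUY}.

\begin{definition}
The graph of a solution $f$ of \eqref{eq:zmc} is a {\it ZMC-graph}. It is {\it entire} if $f$ is defined on $\R^n$. A point is {\it space-like}, {\it light-like} or {\it time-like} according as $B>0$, $B=0$ or $B<0$ there. A light-like point is {\it degenerate} if $\nabla B=0$ there, and {\it non-degenerate} otherwise. The graph is {\it of mixed type} if $B$ takes both signs. It is a {\it cylinder} if it is invariant under a one-parameter group of translations of $\LL^{n+1}$.

More generally, a {\it ZMC-hypersurface} is a $C^3$-hypersurface without boundary whose mean curvature vanishes wherever the induced metric is non-degenerate.
\end{definition}

For graphs the two notions agree, since \eqref{eq:zmc} holds trivially in the interior of $\{B=0\}$. The basic rigidity result is the following.

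\begin{fact}[Calabi \cite{C}, Cheng-Yau \cite{CY}]\label{fact:CY}
An entire ZMC-graph in $\LL^{n+1}$ all of whose points are space-like is a hyperplane.
\end{fact}

In $\LL^3$ much is known about what happens when other causal types are allowed. Kobayashi \cite{K} found entire ZMC-graphs of mixed type, among them
\begin{equation}\label{eq:K}
t=\log\cosh x-\log\cosh y .
\end{equation}
Further examples were given in \cite{A,Haw,KU}, and entire time-like graphs are studied in \cite{AU}. On the side of rigidity, Akamine, Umehara and Yamada proved:

\begin{fact}[{\cite[Theorem A]{AUY}}]\label{fact:AUY}
A non-planar entire ZMC-graph in $\LL^3$ with a space-like point has a non-degenerate light-like point.
\end{fact}

For $n\ge3$, Akamine, Honda, Umehara and Yamada \cite{AHUY} showed that entire $C^4$-differentiable ZMC-graphs without time-like points are hyperplanes. They left open whether Fact \ref{fact:AUY} remains true. Moreover, as far as we know, the only entire ZMC-graphs of mixed type in the literature for $n\ge3$ are cylinders over examples in $\LL^3$. The constructions in $\LL^3$ rest on explicit representation formulas, which are not available in higher dimensions. Without them, one must solve a free boundary problem for the space-like part, and then continue the solution through the whole hyperbolic region without meeting a singularity or a vertical tangent.

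Our main result is that this can be done in every dimension.

\begin{thmA}
For every $n\ge3$ there is a real analytic function $f\colon\R^n\to\R$ whose graph is an entire ZMC-graph of mixed type and is not a cylinder. It has the following properties.
\begin{enumerate}
\item $f(y,x)$ depends only on $r=|y|$ and $|x|$, and $f(y,x)\le|x|$.
\item There is a positive, decreasing, strictly convex function $g$ on $(0,\infty)$ with
$$
r^{2-n}-1\le g(r)\le 3\sqrt{n-1}\;r^{2-n}
$$
such that $(y,x)$ is space-like, light-like or time-like according as $|x|$ is less than, equal to or greater than $g(r)$. Here $g(0):=\infty$.
\item Every light-like point is non-degenerate, and the Hessian of $f$ is invertible there.
\end{enumerate}
\end{thmA}

This graph is an $n$-dimensional counterpart of \eqref{eq:K}. In Section \ref{sec:2} we obtain its space-like part by duality from a minimal surface of Jenkins-Serrin type \cite{JS}, which is constructed in the appendix. The duality shows that the light-like curve in the $rx$-plane is strictly convex, and this convexity is what allows the continuation through the hyperbolic region.

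The next theorem answers the question of \cite{AHUY}, under the same differentiability assumption as in Fact \ref{fact:AUY}.

\begin{thmB}
Let $n\ge2$. If an entire $C^3$-differentiable ZMC-graph in $\LL^{n+1}$ is not a hyperplane, then each connected component of its space-like part has a non-degenerate light-like point on its boundary.
\end{thmB}

Finally, the causal assumption in Fact \ref{fact:CY} can be replaced by a one-sided condition at infinity.

\begin{thmC}
Let $n\ge2$, and let $M$ be a connected properly embedded ZMC-hypersurface in $\LL^{n+1}$. If $M\cap\{t\ge|z|+c\}$ is compact for every $c\in\R$, then $M$ is a space-like hyperplane.
\end{thmC}

For an entire graph the hypothesis reads $f(z)-|z|\to-\infty$ as $|z|\to\infty$. By (1) of Theorem A, it cannot be weakened to $f(z)\le|z|$. Applying Theorem C after a motion of $\LL^{n+1}$, we get an analogue of the Hoffman-Meeks half-space theorem \cite{HM} in all dimensions.

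\begin{corD}
A connected properly embedded ZMC-hypersurface lying on one side of a space-like hyperplane is a hyperplane.
\end{corD}

Theorems B and C are proved in Section \ref{sec:3}, where we also give an explicit non-cylindrical example in $\LL^4$ and state two questions.

\section{Proof of Theorem A}\label{sec:2}

Throughout this section $m=n-2\ge1$. We write the dual minimal surface as a graph $x=X(r,\psi)$. Its area element for the metric \eqref{eq:G} is $W\,dr\,d\psi$, where
$$
W:=\sqrt{1+X_r^2+r^{2m}X_\psi^2}.
$$
So it is minimal if and only if
\begin{equation}\label{eq:X}
Q[X]:=W^3\left\{\Bigl(\frac{X_r}{W}\Bigr)_r+r^{2m}\Bigl(\frac{X_\psi}{W}\Bigr)_\psi\right\}=0 .
\end{equation}
Explicitly,
\begin{align*}
Q[X]={}&(1+r^{2m}X_\psi^2)X_{rr}-2r^{2m}X_rX_\psi X_{r\psi}\\
&+r^{2m}(1+X_r^2)X_{\psi\psi}-mr^{2m-1}X_rX_\psi^2 .
\end{align*}
The following lemma is proved in the appendix.

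\begin{lemma}\label{lem:X}
There is a real analytic solution $X$ of \eqref{eq:X} on $(0,\infty)\times(-\pi/2,3\pi/2)$ such that
\begin{enumerate}
\item[(a)] $X(r,-\psi)=X(r,\psi)$ for $|\psi|<\pi/2$, and $X(r,\pi-\psi)=-X(r,\psi)$,
\item[(b)] $r^{-m}\cos\psi-1\le X\le3\sqrt{m+1}\,r^{-m}$ for $|\psi|<\pi/2$,
\item[(c)] $X_\psi<0$ for $0<\psi<\pi$, and $X_{\psi\psi}(r,0)<0$.
\end{enumerate}
\end{lemma}

Set $g(r):=X(r,0)$. It is positive by (a) and (c), and it satisfies the bounds in Theorem A by (b). Since $X_\psi(r,0)=0$, equation \eqref{eq:X} gives
\begin{equation}\label{eq:convex}
g''=-r^{2m}(1+g'^2)X_{\psi\psi}(r,0)>0 .
\end{equation}
As $g(r)\to0$ for $r\to\infty$, we also have $g'<0$.

\subsection*{The space-like part}

A direct computation gives
$$
\Bigl(\frac{1+X_r^2}{W}\Bigr)_\psi-\Bigl(\frac{X_rX_\psi}{W}\Bigr)_r=-\frac{X_\psi\,Q[X]}{W^3}=0 .
$$
Hence there is a real analytic function $T(r,\psi)$ with
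\begin{equation}\label{eq:T}
dT=-\frac{dr+X_r\,dX}{W}.
\end{equation}
By (a), $T$ is invariant under $\psi\mapsto-\psi$ and under $\psi\mapsto\pi-\psi$. By (c), the map $(r,\psi)\mapsto(r,X)$ is a diffeomorphism from $(0,\infty)\times(0,\pi)$ onto $\{r>0,\ |x|<g(r)\}$. We define $u$ on this region by $u(r,X):=T$. Then $u$ is even in $x$, and
\begin{equation}\label{eq:u}
u_r=-\frac1W,\qquad u_x=-\frac{X_r}{W},\qquad B=\frac{r^{2m}X_\psi^2}{W^2}>0 .
\end{equation}
These formulas imply \eqref{eq:stream}. So $f(y,x):=u(|y|,x)$ is a space-like solution of \eqref{eq:zmc} for $y\ne0$, $|x|<g(|y|)$. To extend it across the axis $\{y=0\}$, we use the following case of a theorem of Bartnik and Simon.

\begin{fact}[{\cite[Corollary 4.2]{BS}}]\label{fact:BS}
Let $C\subset\R^n$ be a bounded convex domain. Suppose that $f$ maximizes $\int_C\sqrt{1-|\nabla f|^2}$ among the $1$-Lipschitz functions with the same boundary values, and that $|f(z)-f(z')|<|z-z'|$ for all distinct $z,z'\in\partial C$. Then $f$ is a smooth solution of \eqref{eq:zmc} with $B>0$ in $C$.
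\end{fact}

\begin{lemma}\label{lem:axis}
The function $f$ extends across the axis as a real analytic solution of \eqref{eq:zmc} with $B>0$.
\end{lemma}

\begin{proof}
Given $L>0$, choose $\delta>0$ with $g(\delta)>L$, and set $C:=\{|y|<\delta,\ |x|<L\}$. The axis has codimension at least two, so $f$ extends to a $1$-Lipschitz function on $\overline C$.

By (a) and (b), we have $|\cos\psi|\le(1+|x|)r^m$. So $\psi\to\pi/2$ uniformly on $C$ as $r\to0$. Since $r^mu_r/\sqrt B=\psi_x<0$, it follows that
\begin{equation}\label{eq:flux}
\int_{-L}^L\frac{r^m|u_r|}{\sqrt B}\,dx=\psi(r,-L)-\psi(r,L)\longrightarrow0\qquad(r\to0).
\end{equation}
Let $\tilde f$ be $1$-Lipschitz and equal to $f$ on $\partial C$. By concavity,
$$
\sqrt{1-|\nabla\tilde f|^2}\le\sqrt B-\frac{\nabla f}{\sqrt B}\cdot\nabla(\tilde f-f)\qquad(y\neq0).
$$
Integrate this over $C\cap\{r>\epsilon\}$. The last term reduces to a boundary integral over $\{r=\epsilon\}$, which tends to $0$ as $\epsilon\to0$ by \eqref{eq:flux}. Thus $f$ is a maximizer.

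Let $z,z'\in\partial C$ be distinct. If they are not both on the axis, then $|\nabla f|<1$ at all but at most one point of the segment joining them. If both are on the axis, then $f(z)=f(z')$, because $f$ is even in $x$. In both cases $|f(z)-f(z')|<|z-z'|$, so Fact \ref{fact:BS} applies. Real analyticity follows from ellipticity.
\end{proof}

We add a constant to $T$ so that $f(0)=0$.

\subsection*{The time-like part}

We use coordinates $(r,x,t)$ on $\LL^3$, and set $\ee:=(1,0,0)$ and $k:=m/2$. By \eqref{eq:T}, we have $T_r(r,0)=-\sqrt{1+g'^2}$. So $r\mapsto(r,g(r),T(r,0))$ is a null curve, on which $t$ takes all real values. Parametrizing it by $s=t$, we obtain a real analytic curve $\gamma\colon\R\to\LL^3$ with
$$
\gamma'(s)=(-\sin\theta(s),\cos\theta(s),1),\qquad 0<\theta<\frac\pi2,\qquad\theta'<0 .
$$
Here $\cot\theta=-g'$, and $\theta'<0$ follows from \eqref{eq:convex}. As $s$ increases, $r$ decreases from $\infty$ to $0$, and $x$ increases from $0$ to $\infty$.

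A space-like or time-like surface $Y=(r,x,t)$ with $r>0$ generates a ZMC-hypersurface by rotation if and only if $\Delta Y=(m/r)(\ee-\nabla r)$, where $\Delta$ and $\nabla$ refer to the induced metric. In null coordinates $(\alpha,\beta)$ this equation reads
\begin{equation}\label{eq:wave}
Y_{\alpha\beta}=-\frac kr\bigl(r_\alpha Y_\beta+r_\beta Y_\alpha-\ip{Y_\alpha}{Y_\beta}\ee\bigr).
\end{equation}
We solve \eqref{eq:wave} on the half-plane $H:=\{\alpha\le\beta\}$ with the data
\begin{equation}\label{eq:data}
Y(s,s)=\gamma(s),\qquad Y_\alpha(s,s)=Y_\beta(s,s)=\tfrac12\gamma'(s).
\end{equation}
For $m=0$ the solution is $(\gamma(\alpha)+\gamma(\beta))/2$, the classical extension across a null curve (cf.~\cite{G,Kl}). For $m\ge1$ the problem is nonlinear.

\begin{lemma}\label{lem:wave}
The problem \eqref{eq:wave}, \eqref{eq:data} has a unique smooth solution on $H$ with $r>0$. For $\alpha<\beta$ it is real analytic and satisfies
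\begin{equation}\label{eq:ab}
Y_\alpha=p\,(-\sin a,\cos a,1),\qquad Y_\beta=q\,(-\sin b,\cos b,1),
\end{equation}
where $p,q>0$ and $|b|<a<\pi/2$.
\end{lemma}

\begin{proof}
It suffices to work on a triangle $H_0:=\{s_0\le\alpha\le\beta\le s_1\}$. Let $F$ be the right-hand side of \eqref{eq:wave}. The problem is equivalent to the Volterra equation
\begin{equation}\label{eq:volterra}
Y(\alpha,\beta)=\frac{\gamma(\alpha)+\gamma(\beta)}2-\iint_{\alpha\le\alpha'\le\beta'\le\beta}F\,d\alpha'\,d\beta' .
\end{equation}
Picard iteration gives a unique smooth solution near the diagonal. It can be continued in the direction of increasing $\beta-\alpha$ as long as $Y_\alpha$, $Y_\beta$ and $1/r$ stay bounded.

By \eqref{eq:wave}, $(r^m\ip{Y_\alpha}{Y_\alpha})_\beta=(r^m\ip{Y_\beta}{Y_\beta})_\alpha=0$. So $Y_\alpha$ and $Y_\beta$ are null vectors. As long as $p:=t_\alpha$ and $q:=t_\beta$ are positive, we can write them in the form \eqref{eq:ab}, with $a=b=\theta$ on the diagonal. We set
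$$
\sigma:=\cos b-\cos a,\qquad\kappa:=-a_\alpha .
$$
Substituting \eqref{eq:ab} into \eqref{eq:wave}, we get
\begin{equation}\label{eq:first}
p_\beta=q_\alpha=\frac{kpq}{r}(\sin a+\sin b),\qquad a_\beta=-\frac{kq}{r}\sigma,\qquad b_\alpha=\frac{kp}{r}\sigma .
\end{equation}
Next we differentiate $\sigma$ and $a_\beta$ with respect to $\alpha$, in the manner of the characteristic decompositions of gas dynamics (cf.~\cite{LZZ}). Using \eqref{eq:first} and $r_\alpha=-p\sin a$, we find
\begin{align}
-\sigma_\alpha&=\frac{kp\sin b}{r}\,\sigma+\kappa\sin a,\label{eq:sigma}\\
\kappa_\beta&=-\frac{kq\sin a}{r}\,\kappa+\frac{k(k+1)pq}{r^2}\,\sigma\sin a .\label{eq:kappa}
\end{align}
On the diagonal, $p=q=1/2$, $\sigma=0$ and $\kappa=-\theta'>0$. Hence the inequalities
\begin{equation}\label{eq:boot}
p>0,\qquad q>0,\qquad0<a<\frac\pi2,\qquad\kappa>0,\qquad\sigma>0
\end{equation}
hold for small $\beta-\alpha>0$.

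Suppose that the solution exists and satisfies \eqref{eq:boot} for $0<\beta-\alpha<\ell$. Since $t_\alpha,t_\beta>0$, we have $\alpha\le t\le\beta$. Since $r_\alpha<0$, we have $r\ge r(\beta,\beta)\ge r(s_1,s_1)=:r_0$. Integrating the first equation of \eqref{eq:first} from the diagonal, and using $q\,d\beta=dt$ or $p\,d\alpha=dt$ along the path, we obtain
$$
|\log2p|,\ |\log2q|\le\frac{m(s_1-s_0)}{r_0}.
$$
So the solution extends beyond $\beta-\alpha=\ell$, with $p,q>0$. For $\beta-\alpha\le\ell$ and a constant $c$, the second equation of \eqref{eq:first} gives
$$
-ca\le-\frac{kq}{r}(1-\cos a)\le a_\beta\le0 .
$$
Hence $0<a\le\theta(\alpha)<\pi/2$. The last term of \eqref{eq:kappa} is non-negative, so $\kappa>0$. Integrating \eqref{eq:sigma} from the diagonal, we then get $\sigma>0$. Thus \eqref{eq:boot} also holds for $\beta-\alpha=\ell$, and therefore slightly beyond. It follows that the solution exists on all of $H_0$ and satisfies \eqref{eq:boot} off the diagonal. By continuity, $\sigma>0$ means $|b|<a$.

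For real analyticity we use the parameter trick (cf.~\cite{An}). The map $(\alpha,\beta)\mapsto Y(\lambda\alpha+\mu,\lambda\beta+\mu)$ solves \eqref{eq:volterra} for the curve $s\mapsto\gamma(\lambda s+\mu)$. Equation \eqref{eq:volterra} is real analytic in $(Y,\lambda,\mu)\in C^1(H_0)\times\R^2$. Its linearization in $Y$ is a linear Volterra equation, and so it is invertible. By the implicit function theorem, $Y(\lambda\alpha+\mu,\lambda\beta+\mu)$ is real analytic in $(\lambda,\mu)$ near $(1,0)$. For fixed $\alpha<\beta$, this says that $Y$ is real analytic near $(\alpha,\beta)$.
\end{proof}

\begin{lemma}\label{lem:onto}
The map $(r,x)$ is a homeomorphism from $H$ onto $\{r>0,\ x\ge g(r)\}$, and a diffeomorphism between the interiors.
\end{lemma}

\begin{proof}
The Jacobian $-pq\sin(a-b)$ does not vanish for $\alpha<\beta$. We have $x_\alpha,x_\beta>0$, and in particular $x(\alpha,\alpha)\le x(\alpha,\beta)\le x(\beta,\beta)$. So for each $c>0$, the level set $\{x=c\}$ is a curve parametrized by $\ell=\beta-\alpha\in[0,\infty)$, along which $\alpha$ decreases and $\beta$ increases. Along this curve
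$$
\frac{dr}{d\ell}=\frac{q\sin(a-b)}{\cos a}\,\frac{d\beta}{d\ell}>0\qquad(\ell>0),
$$
and $g(r)=c$ at $\ell=0$. In particular,
\begin{equation}\label{eq:lower}
x\ge g(r)\ge r^{-m}-1\qquad\text{on }H .
\end{equation}
It remains to show that $r\to\infty$ along each level curve.

Suppose that $r\le R$ on $\{x=c\}$. For a point $(\alpha,\beta)$ of this curve, let $I$ be the segment from $(\alpha,\alpha)$ to $(\alpha,\beta)$, and let $J$ be the segment from $(\alpha,\beta)$ to $(\beta,\beta)$. By \eqref{eq:wave}, the forms $r^m(x_\beta\,d\beta-x_\alpha\,d\alpha)$ and $r^m(t_\beta\,d\beta-t_\alpha\,d\alpha)$ are closed. By \eqref{eq:data}, they vanish along the diagonal. Hence
$$
\int_Ir^m\,dx=\int_Jr^m\,dx,\qquad\int_Ir^m\,dt=\int_Jr^m\,dt .
$$
Let $N:=\max_Ir$. Since $0<x\le c$ on $I$, we have
\begin{equation}\label{eq:xflux}
\int_Jr^m\,dx\le cN^m .
\end{equation}
On $I$ and $J$ we have $|dr|\le dt\le|dr|+dx$. On $J$, the function $r$ is decreasing and at most $R$. Therefore
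$$
\frac{N^{m+1}-R^{m+1}}{m+1}\le\int_Ir^m\,dt=\int_Jr^m\,dt\le\frac{R^{m+1}}{m+1}+cN^m .
$$
So $N$ is bounded independently of $\ell$. Since $r(\alpha,\alpha)\le N$, it follows that $\alpha$ is bounded below, and thus $\beta\to\infty$ as $\ell\to\infty$. But then \eqref{eq:lower} gives
$$
\int_Jr^m\,dx\ge\int_c^{x(\beta,\beta)}\frac{dx}{1+x}\longrightarrow\infty,
$$
which contradicts \eqref{eq:xflux}.
\end{proof}

Thus $Y(H)$ is the graph of a function $u$ on $\{r>0,\ x\ge g(r)\}$, which is real analytic in the interior. There \eqref{eq:ab} gives
\begin{equation}\label{eq:grad}
(u_r,u_x)=\frac1{\cos\frac{a-b}2}\Bigl(-\sin\frac{a+b}2,\ \cos\frac{a+b}2\Bigr).
\end{equation}
Since $|b|<a<\pi/2$, we have $B<0$ and $u_r<0$. By \eqref{eq:wave}, $u(|y|,x)$ solves \eqref{eq:zmc}. We extend $u$ to $\{x\le-g(r)\}$ as an even function of $x$. Now $f(y,x)=u(|y|,x)$ is defined on all of $\R^n$.

\subsection*{The change of type}

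\begin{lemma}\label{lem:glue}
The function $u$ is real analytic near the curve $x=g(r)$, and $B_x\ne0$ on this curve.
\end{lemma}

\begin{proof}
We work near a point of $\{\psi=0\}$. Both $X$ and $T$ are real analytic functions of $(r,\psi^2)$, and $\partial X/\partial(\psi^2)=X_{\psi\psi}/2\neq0$ at $\psi=0$. So the space-like part of $u$ has a real analytic extension $u_0$ across the curve, and
\begin{equation}\label{eq:u0}
T=u_0(r,X).
\end{equation}
By \eqref{eq:u}, the function $B$ associated with $u_0$ satisfies $B=0$ and $B_x=2r^{2m}X_{\psi\psi}/W^2\ne0$ on the curve. We must show that $u=u_0$ on the time-like side.

By \eqref{eq:stream}, the metric induced by $Y_0:=(r,X,T)$ is $B$ times
$$
dr^2+dX^2+r^{-2m}d\psi^2 .
$$
The latter is a real analytic Riemannian metric, also along $\psi=0$, and it is invariant under $\psi\mapsto-\psi$. Take a holomorphic coordinate $\xi+i\eta$ for this metric whose restriction to $\{\psi=0\}$ is the real parameter $s=T$. Then the reflection $\psi\mapsto-\psi$ becomes $\eta\mapsto-\eta$. So $Y_0$ is even in $\eta$, and $Y_0(\xi,0)=\gamma(\xi)$.

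Since $Y_0$ is conformal and generates a ZMC-hypersurface, it satisfies \eqref{eq:wave} with respect to $\alpha=\xi+i\eta$ and $\beta=\xi-i\eta$. Substituting into its power series, we set
$$
\hat Y(\alpha,\beta):=Y_0\Bigl(\frac{\alpha+\beta}2,\frac{\alpha-\beta}{2i}\Bigr).
$$
By evenness, $\hat Y$ is real for real $(\alpha,\beta)$ and symmetric in $\alpha$ and $\beta$. So it satisfies \eqref{eq:wave} and \eqref{eq:data}, and by uniqueness $\hat Y=Y$ near the diagonal. The analytic identity \eqref{eq:u0} is preserved by the substitution. Hence $Y$ lies on the graph of $u_0$ near the diagonal, and Lemma \ref{lem:onto} gives $u=u_0$.
\end{proof}

We can now finish the proof of Theorem A. By Lemmas \ref{lem:axis}--\ref{lem:glue}, $f$ is a real analytic solution of \eqref{eq:zmc} on $\R^n$. It satisfies (2), and its light-like points are non-degenerate. By \eqref{eq:u} and \eqref{eq:grad}, $u_r<0$ for $r>0$. Since the axis is space-like, we get $f(y,x)\le f(0,x)\le|x|$, which proves (1).

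For $r>0$, the Hessian of $f$ is the direct sum of $(u_r/r)I_m$ and the $2\times2$ matrix $\nabla^2u$. At a light-like point, the vector $(\nabla^2u)\nabla u=-\nabla B/2$ is non-zero, and it is orthogonal to $\nabla u$ by \eqref{eq:zmc}. Hence $\det\nabla^2u<0$, which proves (3). If the graph were a cylinder, some directional derivative of $f$ would be constant, contradicting (3). \qed

\begin{remark}
For $m=0$, the function $X=\op{arcsinh}(\cos\psi/\sinh r)$ solves \eqref{eq:X}. Its graph is a part of Scherk's singly periodic minimal surface, and \eqref{eq:T} leads to Kobayashi's graph \eqref{eq:K}.
\end{remark}

\section{Proofs of Theorems B and C}\label{sec:3}

We begin with an observation on the flow of $\nabla f$. Its last assertion is an elementary case of the line theorem of \cite{Kl,UY}.

\begin{lemma}\label{lem:flow}
Let $f\colon\R^n\to\R$ be a $C^3$-solution of \eqref{eq:zmc}. The flow of $\nabla f$ preserves the sign of $B$ and is complete on $\{B\ge0\}$. A flow line $c$ consisting of degenerate light-like points satisfies
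$$
c(s)=c(0)+sv,\qquad f(c(s))=f(c(0))+s\qquad(s\in\R)
$$
for a unit vector $v$.
\end{lemma}

\begin{proof}
Along a flow line, \eqref{eq:zmc} is the linear equation $B'=2(\Delta f)B$. On $\{B\ge0\}$ the speed is at most $1$. Finally, $c''=(\nabla^2f)\nabla f=-\nabla B/2$ and $(f\circ c)'=1-B$.
\end{proof}

\begin{proof}[Proof of Theorem B]
Let $\Omega$ be a component of $\{B>0\}$. By Fact \ref{fact:CY}, $\partial\Omega$ is not empty. Suppose that all of its points are degenerate. By Lemma \ref{lem:flow}, the sets $\Omega$ and $\partial\Omega=\overline\Omega\cap\{B=0\}$ are invariant under the flow. So $\partial\Omega$ is a union of entire lines as in that lemma.

We first show that $\nabla^2B\ge0$ on $\partial\Omega$. Otherwise $B_{ww}(z_0)<0$ for some $z_0\in\partial\Omega$ and some unit vector $w$. Choose $\delta>0$ such that $B_{ww}<0$ on the ball of radius $2\delta$ about $z_0$. Then $B(z_0+\delta w)<0$. For $z\in\Omega$ close to $z_0$, the function $s\mapsto B(z+sw)$ is concave on $[0,\delta]$, positive at $0$ and negative at $\delta$. Its first zero gives a point of $\partial\Omega$ at which $B_w<0$, a contradiction.

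Next we show that $S:=\nabla^2f$ vanishes on $\partial\Omega$. Along a flow line in $\partial\Omega$, differentiating $B=1-|\nabla f|^2$ twice gives the Riccati inequality
$$
S'+S^2=-\tfrac12\nabla^2B\le0
$$
(see \cite{CR} for the corresponding equation when $n=2$). So $\tau:=\op{tr}S$ satisfies $\tau'\le-|S|^2\le-\tau^2/n$ on all of $\R$. A non-zero value of $\tau$ would force blow-up in finite forward or backward time. Hence $\tau\equiv0$, and so $S\equiv0$ on the line.

Define $\tilde S:=S$ on $\Omega$ and $\tilde S:=0$ elsewhere. Since $S$ is $C^1$ and vanishes on $\partial\Omega$, the symmetric matrix field $\tilde S$ is locally Lipschitz. Its derivatives are those of $S$ on $\Omega$, and they vanish almost everywhere outside $\Omega$. Thus $\partial_l\tilde S_{ij}=\partial_j\tilde S_{il}$ almost everywhere, and there is $\tilde f\in C^2(\R^n)$ with $\nabla^2\tilde f=\tilde S$. As $\Omega$ is connected, we may add an affine function so that $\tilde f=f$ on $\overline\Omega$.

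If $z\notin\overline\Omega$, then $\nabla\tilde f$ is constant on the segment from $z$ to a nearest point of $\overline\Omega$, and so $|\nabla\tilde f(z)|=1$. Therefore $\tilde f$ is $1$-Lipschitz on $\R^n$.

We conclude with an argument due to Bartnik (cf.~\cite{E,AHUY}). Take a flow line $z_0+sv$ in $\partial\Omega$. For all $z\in\R^n$ and $s\in\R$,
$$
|\tilde f(z)-\tilde f(z_0)-s|\le|z-z_0-sv| .
$$
Letting $s\to\pm\infty$, we get $\tilde f(z)=\tilde f(z_0)+v\cdot(z-z_0)$. Then $B=0$ on $\Omega$, a contradiction.
\end{proof}

\begin{proof}[Proof of Theorem C]
We compare $M$ with radial barriers, as in \cite{BS}. Since the barriers are space-like, $M$ is automatically space-like at a point of contact.

Fix $z_0\in\R^n$ and $c\in\R$, and set $\rho:=|z-z_0|$. We claim that
\begin{equation}\label{eq:cone}
\text{if $M$ does not meet $\{z_0\}\times(c,\infty)$, then $t\le c+\rho$ on $M$.}
\end{equation}
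By hypothesis, $M':=M\cap\{t\ge c+\rho-1\}$ is compact, so it lies in $\{\rho<R\}$ for some $R$. Choose $\epsilon>0$ so small that
$$
\phi(\rho):=\int_0^\rho\frac{ds}{\sqrt{1+\epsilon s^{2n}}}
$$
satisfies $\rho-1\le\phi\le\rho$ on $[0,R]$. For $\rho>0$, the graph of $\phi$ is space-like, and
\begin{equation}\label{eq:super}
\op{div}\frac{\nabla\phi}{\sqrt{1-|\nabla\phi|^2}}=\rho^{1-n}\Bigl(\frac1{\sqrt\epsilon\,\rho}\Bigr)'<0 .
\end{equation}
Suppose that $t>c+\rho$ somewhere on $M$. Then $t-c-\phi$ attains a positive maximum over $M\cap\{\rho\le R\}$ at a point of $M'$. At that point $\rho<R$, and $\rho\ne0$ by the assumption in \eqref{eq:cone}. Near it, $M$ is a space-like ZMC-graph which touches a translate of the graph of $\phi$ from below. By ellipticity this contradicts \eqref{eq:super}, and \eqref{eq:cone} is proved.

Every vertical line meets $M$, since otherwise \eqref{eq:cone} would hold for all $c$. By the compactness hypothesis, $f(z):=\max\{t\,;\,(z,t)\in M\}$ is well-defined. It is $1$-Lipschitz by \eqref{eq:cone}. Its graph is closed in $M$, and open in $M$ by invariance of domain, so it equals $M$. In particular, $M$ has no vertical tangent vectors. Hence $f$ is a $C^3$-solution of \eqref{eq:zmc} with $B\ge0$.

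A light-like point is a minimum point of $B$, and so it is degenerate. If there were one, then $M$ would contain an entire light-like line by Lemma \ref{lem:flow}. On the future half of this line $t-|z|$ is bounded below, contrary to the hypothesis. Thus $B>0$ everywhere, and Fact \ref{fact:CY} completes the proof.
\end{proof}

\begin{remark}
Corollary D fails for light-like hyperplanes. The entire ZMC-graph $t=x+\arctan y_1$ lies between two of them.
\end{remark}

In $\LL^4$ there is also a non-cylindrical entire graph of mixed type that can be written down explicitly. We found it by looking for quadratic velocity potentials in the light-cone formulation of Bordemann and Hoppe \cite{BH}.

\begin{example}
On $\LL^4$ with coordinates $(y_1,y_2,x,t)$, set $\lambda:=(t-x)/\sqrt2$, $\nu:=(t+x)/\sqrt2$ and
$$
\Phi:=y_1y_2-\frac{\lambda y_2^2}{2}-\frac12\int_0^\lambda e^{-s^2}ds-\nu .
$$
Since $\Phi_t\le-1/\sqrt2$, the set $\{\Phi=0\}$ is a real analytic entire graph. For the Lorentzian gradient and wave operator we have
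$$
P:=\ip{\nabla\Phi}{\nabla\Phi}=(y_1-\lambda y_2)^2-e^{-\lambda^2},\qquad\Box\Phi=-\lambda,\qquad\ip{\nabla\Phi}{\nabla P}=-2\lambda P .
$$
So $2P\,\Box\Phi=\ip{\nabla\Phi}{\nabla P}$, which is the ZMC-equation for a level set. The graph is of mixed type, because $P$ changes sign on it. The Hessian of $\Phi$ with respect to $(\lambda,y_1,y_2)$ has determinant $-\lambda e^{-\lambda^2}$, so the graph is not a cylinder.
\end{example}

We close with two questions.

\medskip
\noindent{\bf (Question 1.)} {\it For $n\ge3$, can an entire ZMC-graph of mixed type in $\LL^{n+1}$ have a degenerate light-like point?}

\medskip
This is the higher-dimensional form of \cite[Question 2]{AUY}. Theorem B shows only that such points cannot make up the whole boundary of a space-like component.

\medskip
\noindent{\bf (Question 2.)} {\it For $i,j\ge2$, is there an entire ZMC-graph of mixed type over $\R^i\times\R^j$ which is invariant under $O(i)\times O(j)$?}

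\medskip
Theorem A is the case $j=1$. Both parts of its proof use the translation invariance of the equations in $x$, which is lost when $j\ge2$.

\appendix
\section{Construction of the dual minimal surface}

We prove Lemma \ref{lem:X} by Perron's method. The operator $Q$ is elliptic, and its coefficients depend neither on $X$ nor on $\psi$. So the comparison principle holds (cf.~\cite[Theorem 10.1]{GT}), the difference of two solutions obeys the strong maximum principle, and solutions are real analytic.

Equation \eqref{eq:X} is the equation of minimal graphs along the Killing field $\partial_x$ of the metric \eqref{eq:G}. We need the following local case of the results of Dajczer, de Lira and Ripoll on such graphs. The curvature hypotheses of their existence theorem hold on small discs, because the Killing cylinder over a small circle has large mean curvature.

\begin{fact}[\cite{DLR}, see also \cite{DMN}]\label{fact:DLR}
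On every sufficiently small disc about a given point of $\{r>0\}$, the Dirichlet problem for \eqref{eq:X} is solvable for all continuous boundary values. A locally uniformly bounded family of solutions has locally uniformly bounded gradients. Hence every sequence in such a family has a subsequence converging smoothly to a solution.
\end{fact}

Let $\Sigma:=\{r>0,\ |\psi|<\pi/2\}$. For a function $h(\psi)$, we compute
\begin{equation}\label{eq:sep}
Q[r^{-m}h]=mr^{-m-2}h\,\bigl(m+1+h'^2+mhh''\bigr)+r^mh'' .
\end{equation}
For $h=\cos\psi$, this is at least $r^{-m-2}(m-r^{2m+2})\cos\psi$, which is non-negative for $r\le1$. So
$$
X_-:=\max\{r^{-m}\cos\psi-1,\ 0\}
$$
is a subsolution on $\Sigma$. For $h=K(\cos\psi)^{1/3}$ with $K:=3\sqrt{m+1}$, we have $h''<0$ and
$$
h'^2+mhh''=-\frac{K^2}{9}\,\frac{(2m-1)\sin^2\psi+3m\cos^2\psi}{(\cos\psi)^{4/3}}\le-(m+1).
$$
So $X_+:=Kr^{-m}(\cos\psi)^{1/3}$ satisfies $Q[X_+]\le0$. Also $X_+\ge X_-$.

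Call a continuous function $Z$ on $\Sigma$ a {\it supersolution} if it has the following property: whenever $U$ is a relatively compact open subset of $\Sigma$, every solution on $U$ which is continuous on $\overline U$ and at most $Z$ on $\partial U$ is at most $Z$ on $U$. Let $\mathcal S$ be the set of supersolutions $Z\ge X_-$. It contains $X_+$. It is closed under taking minima, and under replacing $Z$ on a small disc by the solution with the same boundary values. By Fact \ref{fact:DLR} and the strong maximum principle, the usual argument (cf.~\cite[Section 2.8]{GT}) shows that
$$
X:=\inf_{Z\in\mathcal S}Z
$$
is a solution. It is even in $\psi$, and $X_-\le X\le X_+$. This proves (b), and shows that $X$ extends continuously by $0$ to $\psi=\pm\pi/2$.

We extend $X$ by $X(r,\pi-\psi):=-X(r,\psi)$. On a small disc centered on $\{\psi=\pi/2\}$, solve the Dirichlet problem with the boundary values of $X$. By uniqueness, the solution is odd with respect to $\psi=\pi/2$. So it vanishes on the diameter, and it agrees with $X$ on both half-discs. Thus the extension is a real analytic solution, and (a) holds.

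To prove (c), fix $\lambda\in(0,\pi/2)$ and define on $\Sigma$
$$
Z(r,\psi):=
\begin{cases}
X(r,\psi)&(\psi\le\lambda),\\
\min\{X(r,\psi),\,X(r,2\lambda-\psi)\}&(\psi\ge\lambda).
\end{cases}
$$
The two solutions in the minimum agree on $\{\psi=\lambda\}$, so $Z$ is a supersolution. For $\psi\ge\lambda$ we have $|2\lambda-\psi|\le\psi$, and so
$$
X(r,2\lambda-\psi)\ge X_-(r,2\lambda-\psi)\ge X_-(r,\psi).
$$
Hence $Z\in\mathcal S$, and therefore $X\le Z$. That is, $X(r,\psi)\le X(r,2\lambda-\psi)$ for $\lambda\le\psi<\pi/2$. This gives $X_\psi(r,\lambda)\le0$. By (a), $X_\psi\le0$ for $0\le\psi\le\pi$.

Differentiating \eqref{eq:X}, we see that $X_\psi$ solves a linear elliptic equation without zeroth order term. It does not vanish identically, since $X(r,0)>0=X(r,\pi/2)$ for $r<1$. So $X_\psi<0$ for $0<\psi<\pi$ by the strong maximum principle. Since $X_\psi(r,0)=0$, Hopf's boundary point lemma gives $X_{\psi\psi}(r,0)<0$. \qed

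\begin{thebibliography}{99}

\bibitem{A}
S.~Akamine, {\it Causal characters of zero mean curvature surfaces of Riemann type in Lorentz-Minkowski 3-space}, Kyushu J. Math. {\bf 71} (2017), 211--249.

\bibitem{AHUY}
S.~Akamine, A.~Honda, M.~Umehara and K.~Yamada, {\it Bernstein-type theorem for zero mean curvature hypersurfaces without time-like points in Lorentz-Minkowski space}, Bull. Braz. Math. Soc. (N.S.), DOI 10.1007/s00574-020-00196-8; arXiv:1907.01754.

\bibitem{AU}
S.~Akamine and M.~Umehara, {\it Entire flat Chebyshev metrics and applications to zero mean curvature surfaces in Lorentz-Minkowski space}, arXiv:2611.38640.

\bibitem{AUY}
S.~Akamine, M.~Umehara and K.~Yamada, {\it Improvement of the Bernstein-type theorem for space-like zero mean curvature graphs in Lorentz-Minkowski space using fluid mechanical duality}, Proc. Amer. Math. Soc. Ser. B {\bf 7} (2020), 17--27; arXiv:1904.08046.

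\bibitem{An}
S.~B.~Angenent, {\it Nonlinear analytic semiflows}, Proc. Roy. Soc. Edinburgh Sect. A {\bf 115} (1990), 91--107.

\bibitem{BS}
R.~Bartnik and L.~Simon, {\it Spacelike hypersurfaces with prescribed boundary values and mean curvature}, Comm. Math. Phys. {\bf 87} (1982), 131--152.

\bibitem{BH}
M.~Bordemann and J.~Hoppe, {\it The dynamics of relativistic membranes. Reduction to 2-dimensional fluid dynamics}, Phys. Lett. B {\bf 317} (1993), 315--320.

\bibitem{C}
E.~Calabi, {\it Examples of Bernstein problems for some nonlinear equations}, Proc. Sympos. Pure Math. {\bf 15}, Amer. Math. Soc., 1970, 223--230.

\bibitem{CY}
S.~Y.~Cheng and S.~T.~Yau, {\it Maximal space-like hypersurfaces in the Lorentz-Minkowski spaces}, Ann. of Math. {\bf 104} (1976), 407--419.

\bibitem{DLR}
M.~Dajczer, J.~H.~de Lira and J.~Ripoll, {\it An interior gradient estimate for the mean curvature equation of Killing graphs and applications}, J. Anal. Math. {\bf 129} (2016), 91--103.

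\bibitem{DMN}
A.~Del Prete, J.~M.~Manzano and B.~Nelli, {\it The Jenkins-Serrin problem in 3-manifolds with a Killing vector field}, arXiv:2306.12195.

\bibitem{E}
K.~Ecker, {\it Area maximizing hypersurfaces in Minkowski space having an isolated singularity}, Manuscripta Math. {\bf 56} (1986), 375--397.

\bibitem{Haw}
S.~Fujimori, Y.~Kawakami, M.~Kokubu, W.~Rossman, M.~Umehara and K.~Yamada, {\it Entire zero mean curvature graphs of mixed type in Lorentz-Minkowski 3-space}, Q. J. Math. {\bf 67} (2016), 801--837.

\bibitem{CR}
S.~Fujimori, Y.~W.~Kim, S.-E.~Koh, W.~Rossman, H.~Shin, H.~Takahashi, M.~Umehara, K.~Yamada and S.-D.~Yang, {\it Zero mean curvature surfaces in $\LL^3$ containing a light-like line}, C. R. Math. Acad. Sci. Paris {\bf 350} (2012), 975--978.

\bibitem{GT}
D.~Gilbarg and N.~S.~Trudinger, {\it Elliptic Partial Differential Equations of Second Order}, 2nd ed., Springer, 1983.

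\bibitem{G}
C.~H.~Gu, {\it The extremal surfaces in the 3-dimensional Minkowski space}, Acta Math. Sinica (N.S.) {\bf 1} (1985), 173--180.

\bibitem{HM}
D.~Hoffman and W.~H.~Meeks III, {\it The strong halfspace theorem for minimal surfaces}, Invent. Math. {\bf 101} (1990), 373--377.

\bibitem{JS}
H.~Jenkins and J.~Serrin, {\it Variational problems of minimal surface type II}, Arch. Rational Mech. Anal. {\bf 21} (1966), 321--342.

\bibitem{Kl}
V.~A.~Klyachin, {\it Zero mean curvature surfaces of mixed type in Minkowski space}, Izv. Math. {\bf 67} (2003), 209--224.

\bibitem{K}
O.~Kobayashi, {\it Maximal surfaces in the 3-dimensional Minkowski space $L^3$}, Tokyo J. Math. {\bf 6} (1983), 297--309.

\bibitem{KU}
T.~Komatsu and M.~Umehara, {\it Examples of entire zero-mean curvature graphs of mixed-type in Lorentz-Minkowski space via Konderak's formulas}, arXiv:2505.21869.

\bibitem{LZZ}
J.~Li, T.~Zhang and Y.~Zheng, {\it Simple waves and a characteristic decomposition of the two dimensional compressible Euler equations}, Comm. Math. Phys. {\bf 267} (2006), 1--12.

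\bibitem{UY}
M.~Umehara and K.~Yamada, {\it Hypersurfaces with light-like points in a Lorentzian manifold}, J. Geom. Anal. {\bf 29} (2019), 3405--3437.

\end{thebibliography}
\end{document}
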